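\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bord}{\Omega^{\mathrm{SO}}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bP}{\mathrm{bP}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ph}{\mathrm{ph}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
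\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Bundles over surfaces with arbitrary highly connected fibers]{Bordism classes of bundles over surfaces with arbitrary highly connected fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed $(n-1)$-connected $2n$-manifold $M$, we determine which oriented bordism classes contain the total space of a smooth $M$-bundle over a surface. This removes the hypotheses on the genus and on the tangent bundle from a theorem of Krannich and Reinhold. It also corrects that theorem: for certain exotic fibers, non-spin total spaces enlarge the answer by index two. For the fibers $\sharp^g(S^n\times S^n)\sharp\Sigma$ with $n\ge3$ odd, we moreover find the least genus of a base over which a given class is realized.
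\end{abstract}

\maketitle

A bundle over a surface can have a total space of nonzero signature, although by a theorem of Meyer \cite{MeyerThesis,Meyer} this signature is a multiple of $4$. Fixing the fiber imposes further constraints. For a closed oriented $2n$-manifold $M$, they are recorded by the group
\[I(M)=\im\big(\Bord_2(\mathrm{BDiff}^+(M))\to\Bord_{2n+2}\big)\]
of bordism classes of total spaces. Krannich and Reinhold \cite{KR} studied $I(M)$ when $M$ is $(n-1)$-connected and almost parallelizable. Their main theorem states that $I(M)$ is contained in the group of classes of $n$-connected manifolds with signature divisible by $4$, with equality if $M$ splits off five copies of $S^n\times S^n$. We compute $I(M)$ for \emph{all} $(n-1)$-connected $M$, and find in particular that this containment has exceptions.

For $n\ge3$ odd, the answer requires some notation. Put $m=(n+1)/2$ and
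\[\sigma_m=a_m2^{2m+1}(2^{2m-1}-1)\num(|B_{2m}|/4m),\]
where $a_m$ is $2$ for $m$ odd and $1$ for $m$ even. If $m=2k$, let $\chi^2$ be the characteristic number $p_k^2/(a_k(2k-1)!)^2$. If $m$ is odd, set $\chi^2=0$. The classes we consider are determined by the pair $(\sigma,\chi^2)$, where $\sigma$ is the signature, and we identify them with it (see Lemma~\ref{lem:SW}). The closed $n$-connected $(2n+2)$-manifolds with $4\mid\sigma$ realize the lattice $L_n\subset\Z^2$ given by
\[\begin{array}{lll}
\sigma\equiv0\Mod{\sigma_m},&\chi^2=0&\text{for }n\equiv1\Mod4,\\
\sigma\equiv\chi^2\Mod{\sigma_m},&4\mid\sigma&\text{for }n=3,7,\\
\sigma+4s(Q)\chi^2\equiv0\Mod{\sigma_m},&4\mid\chi^2&\text{for }n=11,\\
\sigma+4s(Q)\chi^2\equiv0\Mod{\sigma_m},&2\mid\chi^2&\text{otherwise,}
\end{array}\]
where $s(Q)$ is the integer computed in \cite[Lem.\,2.7]{KR} (see Theorem~\ref{thm:Wall}).

Let $B$ be the $n$-connected cover $\BO\langle n\rangle$ if $M$ is almost parallelizable, and $\BO\langle n-1\rangle$ if not. For odd $n$, the second case only occurs if $n\equiv1\Mod8$. Write $\eta\in\pi_1^s$ for the Hopf element and $\alpha(M)\in\pi_{2n}\ko$ for the $\alpha$-invariant. We call $M$ \emph{exceptional} if
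\begin{itemize}
\item $n\equiv1\Mod4$, $\alpha(M)\ne0$, and $\eta\cdot[M]=0$ in $\Omega^B_{2n+1}$, or
\item $n=11$ and $\eta\cdot[M]\neq0$ in $\coker(J)_{23}$ for some stable framing of $M$.
\end{itemize}
In the first case, define $L_n^+$ like $L_n$ but with $\sigma_m/2$ in place of $\sigma_m$. In the second, define it with $2\mid\chi^2$ in place of $4\mid\chi^2$. In both cases $L_n\subset L_n^+$ has index two. Set $L(M)=L_n^+$ if $M$ is exceptional and $L(M)=L_n$ otherwise.

\begin{bigthm}\label{thm:A}
Let $M$ be a closed, oriented, smooth, $(n-1)$-connected $2n$-manifold.
\begin{enumerate}
\item If $n$ is even, then $I(M)=0$, unless $n=4$ and the intersection form of $M$ is odd. In that case $I(M)=\Bord_{10}\cong\Z/2$.
\item If $n\ge3$ is odd and $H_n(M)$ has rank $2g$, then
\[I(M)=\begin{cases}0&\text{for }g=0,\\ L(M)\cap\ker\sigma&\text{for }g=1,\\ L(M)&\text{for }g\ge2.\end{cases}\]
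\end{enumerate}
\end{bigthm}

\begin{nrem}
The remaining case $n=1$ is due to Meyer \cite{Meyer}, and $n=2$ is trivial since $\Bord_6=0$. For $W_g=\sharp^g(S^n\times S^n)$ with $n$ odd, the answer can be extracted from Krannich's computation of the mapping class group \cite{KrannichMCG}. We borrow from that work the idea of turning a product of commutators into an almost closed manifold.
\end{nrem}

\subsection*{Non-spin total spaces}
Exceptional fibers exist in infinitely many dimensions. For $j\ge1$, let $\Sigma_\mu\in\Theta_{8j+2}$ represent Adams' element $\mu_{8j+2}$. It has $\alpha\ne0$, and $\eta\mu_{8j+2}\in\im(J)$ \cite[Thm 1.1.13]{Ravenel}, so $W_g\sharp\Sigma_\mu$ is exceptional. So is $W_g\sharp\Sigma$ if $\Sigma\in\Theta_{22}$ represents $\eta^2\bar\kappa$. Theorem~\ref{thm:A} therefore has the following consequence.

\begin{bigcor}\label{cor:B}
Let $g\ge2$. In each dimension $2n=8j+2\ge10$, there is a smooth $(W_g\sharp\Sigma_\mu)$-bundle over a surface whose total space has signature $\sigma_m/2$. In dimension $2n=22$, there is a smooth $(W_g\sharp\Sigma)$-bundle whose total space has $\chi^2\equiv2\Mod4$. None of these total spaces is bordant to an $n$-connected manifold.
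\end{bigcor}

These fibers are almost parallelizable, so they are counterexamples to \cite[Thm A]{KR} as stated, and to the divisibility of the signature deduced from it. The proof there uses a section to lift the vertical tangent bundle to $\BO\langle n\rangle$. This is possible only if $w_2$ vanishes on the section, that is, if the total space is spin. Theorem~\ref{thm:A} confirms the statement of \cite{KR} for all fibers that are not exceptional.

\begin{nrem}
Krannich \cite{KrannichExotic} showed that the collar twist of $W_g\sharp\Sigma_\mu$ is nontrivial, but dies in the abelianization for $g\ge2$. The latter amounts to the existence of non-spin bundles; see \cite{Lindblad} for this relation and for examples with other fibers. What is added here is their effect on characteristic numbers.
\end{nrem}

\subsection*{The genus of the base}
For the fibers $W_g\sharp\Sigma$, we also decide over which surfaces a given class occurs. By \cite{Wall62,KervaireMilnor}, these are all almost parallelizable fibers with $n$ odd, apart from those of Kervaire invariant one. Over $S^2$ only the zero class occurs, because the middle cohomology of the total space vanishes.

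\begin{bigthm}\label{thm:C}
Let $n\ge3$ be odd, $\Sigma\in\Theta_{2n}$, and $g,h\ge1$. A class $x\in I(W_g\sharp\Sigma)$ is represented by a $(W_g\sharp\Sigma)$-bundle over the surface of genus $h$ if and only if
\[|\sigma(x)|\le4g(h-1)\]
and, in case of equality, $\sigma(x)\chi^2(x)\ge0$.
\end{bigthm}

For example, $W_{992}\sharp\Sigma_\mu$ in dimension $10$ is the fiber of a bundle over the surface of genus $2$ with signature $3968=\sigma_3/2$ and $\hat A$-genus $-1$. We do not determine the least genus of the base for the other fibers in Theorem~\ref{thm:A}\,(ii).

\begin{nrem}
The inequality is the Milnor--Wood inequality. The point is that, for $g\ge2$, integral monodromy attains every admissible value (Theorem~\ref{thm:lattices}). In particular, $\Sp_{2g}(\Z)$ receives maximal representations of closed surface groups for all $g\ge2$. Audibert \cite{Audibert} constructed Zariski dense ones for even $g$. Ours are not Zariski dense.
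\end{nrem}

\section{Characteristic numbers of total spaces}\label{sec:numbers}
This section collects the constraints on total spaces that come from characteristic classes and index theory. Throughout, manifolds are smooth and oriented, and surfaces are connected. We fix a closed $(n-1)$-connected $2n$-manifold $M$ with $n\ge3$, and write $H=H_n(M)$.

\subsection{Stiefel--Whitney numbers}
Let $\pi\colon E\to S$ be an $M$-bundle over a closed surface. It has a section, and the cohomology of $E$ lies in degrees $i$, $n+i$, and $2n+i$ for $i=0,1,2$. With any coefficients, $\pi^*$ is an isomorphism in degrees at most $2$, the restriction $H^n(E)\to H^n(M)$ is injective, and $H^{n+1}(E)=H^1(S;H^n(M))$.

\begin{lem}\label{lem:SW}
If $n$ is odd, all Stiefel--Whitney and Pontryagin numbers of $E$ vanish, except possibly $p_m$ and $p_{m/2}^2$. Hence $[E]$ is determined by $(\sigma,\chi^2)$. If $n$ is even, then $[E]=0$ unless $n=4$ and the intersection form of $M$ is odd.
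\end{lem}

\begin{proof}
The Wu classes of $E$ vanish in odd degrees and above degree $n+1$. So the total Wu class is $v=1+v_2+v_j$, where $j$ is the even one of $n$ and $n+1$. Since $v_2$ is pulled back from $S$, we have $v_2^2=0$ and $w=\Sq(v)=1+v_2+\Sq(v_j)$.

For $n$ odd, the only monomials of top degree that can be nonzero are $w_{n+1}^2=w_{2n+2}$ and $w_2w_{2n}$. They evaluate to multiples of the Euler characteristics of $E$ and $M$, which are even. The claim on Pontryagin numbers holds for degree reasons.

For $n$ even there are no Pontryagin numbers. We have $(\Sq^1v_n)^2=v_{n+1}\Sq^1v_n=0$ and $v_2v_n^2=\Sq^2(v_n^2)=(\Sq^1v_n)^2=0$, which leaves $v_n\Sq^2v_n$. If the form of $M$ is even, then $v_n$ vanishes on $M$ and hence on $E$. An odd form requires $n=4,8$ by the solution of the Hopf invariant one problem. For $n=8$, subtract from $TE$ the pullback along $\pi$ of its restriction to a section. The result lifts to $\BO\langle7\rangle$ and has the same class $v_8$. As $H^{10}(\BO\langle7\rangle;\Z/2)=0$, we get $\Sq^2v_8=0$.
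\end{proof}

\subsection{Almost closed manifolds}
In the rest of this section $n$ is odd. A manifold with a $\BO\langle n\rangle$-structure has a characteristic class $\chi\in H^{n+1}(-;\pi_{n+1}\BO)$. For $n+1=4k$ it satisfies $p_k=\pm a_k(2k-1)!\,\chi$. A compact manifold is \emph{almost closed} if its boundary is a homotopy sphere. The group $\bP_{2n+2}$ is cyclic of order $\sigma_m/8$, generated by the Milnor sphere $\Sigma_P$.

Parts (i) and (ii) below are due to Wall, Schultz, Brumfiel, and Stolz, and are assembled in \cite[\S2]{KR}. Part (iii) is from \cite{BHS,BS}.

\begin{thm}\label{thm:Wall}
Let $V$ range over the almost closed $n$-connected $(2n+2)$-manifolds.
\begin{enumerate}
\item The pairs $(\sigma(V),\chi^2(V))$ form a lattice $A_n$. It is $8\Z\times0$ for $n\equiv1\Mod4$, is $\{\sigma\equiv\chi^2\Mod8\}$ for $n=3,7$, and is $8\Z\times2\Z$ otherwise. The boundary of $V$ is the image of its pair under a homomorphism $\partial\colon A_n\to\Theta_{2n+1}$. For $n\equiv1\Mod4$, it is $(\sigma(V)/8)\Sigma_P$.
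\item Let $n\equiv3\Mod4$. For suitable integers $c_m,d_m$, the polynomial
\[\cS_m=\mathcal L_m+\sigma_m\big(c_m\hat A_m+d_m(\hat A\,\ph)_m\big),\]
where $\ph$ is the reduced Pontryagin character, does not involve $p_m$. Under Brumfiel's splitting $\Theta_{2n+1}\cong\bP_{2n+2}\oplus\coker(J)_{2n+1}$, the first component of $\partial V$ is $\frac18\big(\sigma(V)-\langle\cS_m,[V,\partial V]\rangle\big)\Sigma_P$. The coefficient equals $(\sigma-\chi^2)/8$ for $n=3,7$, and $\sigma/8+s(Q)\chi^2/2$ otherwise.
\item The second component vanishes if $n\ne11$. For $n=11$ it is $(\chi^2/2)\,\eta^3\bar\kappa$, and $\eta^3\bar\kappa$ has order two in $\coker(J)_{23}$.
\end{enumerate}
\end{thm}

Thus $L_n=\ker\partial\cap\{4\mid\sigma\}$, and $L_{11}^+$ is the kernel of the first component of $\partial$.

\subsection{Index theory}
Consider the total space of an $M$-bundle over a circle or a compact surface. By obstruction theory and the description of its cohomology above, each spin structure on it refines uniquely to a $B$-structure. We write $S^1_\eta$ for the circle with its nonbounding spin structure.

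\begin{lem}\label{lem:index}
Let $W$ be a $B$-nullbordism of $M\times S^1_\eta$, and let $X=W\cup(M\times D^2)$. The Pontryagin numbers of $X$ other than $p_m$ and $p_{m/2}^2$ vanish. Moreover,
\begin{enumerate}
\item if $n\equiv3\Mod4$, then $\sigma(X)\equiv\langle\cS_m,[X]\rangle\Mod{\sigma_m}$;
\item if $n\equiv1\Mod4$, then $\sigma(X)\equiv\alpha(M)\cdot\sigma_m/2\Mod{\sigma_m}$.
\end{enumerate}
For $n\equiv1\Mod4$, a closed spin $(2n+2)$-manifold whose decomposable Pontryagin numbers vanish has signature divisible by $\sigma_m$.
\end{lem}

\begin{proof}
For $0<4i\le n$, the class $p_i(X)$ vanishes on $W$, and $H^{4i}(X,W)=H^{4i-2}(M)=0$. This proves the first claim.

The manifold $X$ has a spin$^c$ structure whose class $\gamma$ is Poincar\'e dual to $M$, so $\gamma^2=0$. Since $4\nmid\dim M$, the factor $e^{\gamma/2}$ contributes nothing to the indices of the Dirac operator and of its twist by $TX\otimes\mathbf C$. Hence $\hat A(X)$ and $y=\langle(\hat A\,\ph)_m,[X]\rangle$ are integers. With the signature theorem, this gives (i).

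For $m$ odd, only $p_m$ contributes, and
\[y=\frac{p_m[X]}{(2m-1)!},\qquad \hat A(X)=-\frac{|B_{2m}|}{4m}\,y,\qquad \sigma(X)=-2^{2m+1}(2^{2m-1}-1)\hat A(X).\]
So $\hat A(X)=-z\num(|B_{2m}|/4m)$ and $\sigma(X)=z\sigma_m/2$ for an integer $z$. The numerator is odd, so $z\equiv\hat A(X)\Mod2$. The same computation applies to a spin manifold as in the last claim. That claim follows because the $\hat A$-genus of a spin manifold of dimension $4m\equiv4\Mod8$ is even.

It remains to prove $\hat A(X)\equiv\alpha(M)\Mod2$. This is a known Rokhlin-type congruence (cf.\ \cite{Zhang}), and we include an argument. Collapsing $W$ gives a map $X\to S^2$ with regular fiber $M$, and $TX$ minus the pulled-back Hopf bundle is spin. So $X$ defines a class in $\pi_{4m}(\ko\wedge C\eta)$. By Wood's equivalence $\ko\wedge C\eta\simeq\mathrm{ku}$, this group is infinite cyclic. In the exact sequence
\[0\to\pi_{4m}\ko\to\pi_{4m}(\ko\wedge C\eta)\to\pi_{4m-2}\ko=\Z/2\to0,\]
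the class of $X$ maps to $\alpha(M)$. Spin bordism in degree $4m-2$ is torsion, so $\hat A(X)$ is computed by the unique rational extension of the $\hat A$-genus from the left group to the middle one. It takes the value $\pm2$ on a generator of the left group, and hence $\pm1$ on a generator of the middle one.
\end{proof}

\section{Filling mapping tori}\label{sec:filling}
We now recover certain mapping classes from nullbordisms of their mapping tori. The method is an instance of Kreck's modified surgery \cite{Kreck79,Kreck99}.

Fix a disc $D^{2n}\subset M$, let $N$ be the complement of its interior, and put $\Gamma=\pi_0\Diff(M,D^{2n})$. The map $\Gamma\to\pi_0\Diff^+(M)$ is onto, and its kernel is generated by the collar twist $\tau$ along $\partial N$. The mapping torus $T_f$ of $f\in\Gamma$ has a \emph{canonical} spin structure, the one whose restriction to $D^{2n}\times S^1$ extends over $D^{2n}\times D^2$. With this structure, $T_\tau\cong M\times S^1_\eta$. Diffeomorphisms supported in a second disc give a central homomorphism $\Theta_{2n+1}\to\Gamma$. We suppress it from the notation, so that $T_{f\Sigma}=T_f\sharp\Sigma$.

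\subsection{Splitting off an almost closed manifold}
In a $(2n+2)$-manifold, any finite list of classes in $\pi_{n+1}$ is carried by an embedded handlebody with one $0$-handle and one $(n+1)$-handle per class. To see this, represent the classes by immersed discs outside a ball and push their double points off the boundary. The handlebody is almost closed if its intersection form is unimodular.

\begin{lem}\label{lem:split}
Let $W$ be a compact $(n-1)$-connected manifold with $\partial W=T_f$, such that $H\to H_n(W)$ is an isomorphism. Then $H_{n+1}(W)$ is free with unimodular intersection form. If $V\subset W$ is a handlebody carrying a basis of it, then $W\cong W'\natural V$, where $W'$ is an $M$-bundle over $D^2$ extending $T_{f(\partial V)^{-1}}$. If the canonical spin structure extends over $W$, then $f=\partial V$ in $\Gamma$.
\end{lem}

\begin{proof}
Cut $T_f$ into two copies $M_\pm$ of $M\times I$. The groups $H_i(W,M_\pm)$ vanish for $i\le n$. By Lefschetz duality they are concentrated in degree $n+1$, where they are free and dual to each other. Both agree with $H_{n+1}(W)$, which proves the first claim.

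Deleting $V$ and a tube joining it to $\partial W$ gives $W\cong W'\natural V$. Here $W'$ is a simply connected relative $h$-cobordism between the two halves of $T_{f'}$, where $f'=f(\partial V)^{-1}$. By the $h$-cobordism theorem, $W'$ is $M\times I\times I$ with one face reparametrized by a pseudoisotopy. By Cerf's theorem \cite{Cerf}, the pseudoisotopy can be deformed, relative to its ends, to an isotopy. So $W'$ is a bundle over $D^2$ as claimed.

The frame bundle of $M$ has fundamental group $\Z/2$. If the canonical spin structure extends, then the loop of vertical frames given by $D^{2n}\times S^1$ is therefore nullhomotopic in the vertical frame bundle of $W'$. So the trivialized disc subbundle extends over $D^2$, and $f'=1$ in $\Gamma$.
\end{proof}

\subsection{Admissible mapping classes}
Let $n$ be odd, and let $H$ have rank $2g$. If $M$ is almost parallelizable, fix a stable framing of $N$. Comparing it with its pullbacks defines a crossed homomorphism
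\[\varphi\colon\Gamma\to[N,\SO]=H^n(M)\otimes\pi_n\SO.\]
Consider a bundle with monodromy in $\Gamma$ over a circle or a surface with boundary. Up to sign, the class $\chi$ of its total space is represented by the $1$-cocycle $\varphi$ on the base. Indeed, both are the obstruction to extending the framing over the complement of the disc subbundle.

Call $f\in\Gamma$ \emph{admissible} if it acts trivially on $H$ and, in case $M$ is almost parallelizable, satisfies $\varphi(f)=0$. The last condition says that $\chi(T_f)=0$. The twist $\tau$ is admissible, since it is isotopic to the identity on $N$ if the boundary may move. If $f$ is admissible and $W$ is a $B$-nullbordism of $T_f$, we put $x(W)=(\sigma(W),\chi^2(W))$. For $n\equiv3\Mod4$, the number $\chi^2(W)$ is the square of any lift of $\chi$ to $H^{n+1}(W,\partial W)$. If $T_f\cong M\times S^1$, gluing in $M\times D^2$ produces a closed manifold with the same two invariants.

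\begin{prop}\label{prop:fill}
Let $f$ be admissible and let $W$ be a $B$-nullbordism of $T_f$. Then $x(W)\in A_n$, and $f=\partial x(W)$ in $\Gamma$.
\end{prop}

\begin{proof}
By interior surgeries, which preserve $x(W)$, we make $W\to B$ $(n+1)$-connected. Then $W$ is $(n-1)$-connected and $H_n(W)=\pi_nB$ is $0$ or $\Z/2$. By the choice of $B$, the map $H\to H_n(W)$ is onto. As before, the groups $K_\pm=H_{n+1}(W,M_\pm)$ are free and dual to each other. Put $K=H_{n+1}(W)$. The exact sequences $0\to K\to K_\pm\to H$ show that $K$ is a direct summand of $K_\pm$ of corank $2g$.

Let $R\subset K$ be the radical of the intersection form. Rationally, $R$ is the image of $H_{n+1}(T_f)$, which has rank $2g$ because $f$ acts trivially on $H$. That group injects rationally, by duality and because $H_n(W;\Q)=0$. So $R$ has rank $2g$. The annihilator $K^\perp\subset K_-$ of $K\subset K_+$ is a summand of rank $2g$, and $R=K\cap K^\perp$ is a summand too. Hence $R=K^\perp$. Pairing with a basis $e_1,\dots,e_{2g}$ of $R$ thus gives a surjection $K_+\to\Z^{2g}$ with kernel $K$.

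By the Hurewicz theorem, each $e_i$ is represented by a sphere. We claim that the sphere can be chosen so that $TW$ is stably trivial on it. If $M$ is almost parallelizable, then $W$ is $n$-connected and $R$ is integrally the image of $H_{n+1}(T_f)$, on which $\chi$ vanishes. Otherwise $n\equiv1\Mod8$, so $\eta\colon\pi_n\BO\to\pi_{n+1}\BO$ is an isomorphism. We may then correct the sphere by $\eta$ times the generator of $\pi_nW$, which does not change its homology class.

All intersection numbers among the $e_i$ vanish, so the Whitney trick makes these spheres embedded and disjoint. Their normal bundles are stably trivial, of even rank, and have Euler number zero, so they are trivial. Let $W_0$ be the complement of open tubular neighborhoods, and let $W_1\supset W_0$ be the result of surgery. Both are $(n-1)$-connected. The exact sequence
\[0\to H_{n+1}(W_0,M_+)\to K_+\to\Z^{2g}\to H_n(W_0,M_+)\to0\]
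gives $H_n(W_0,M_+)=0$ and $H_{n+1}(W_0,M_+)=K$. The boundary map to $H$ vanishes on $K$, so $H\cong H_n(W_0)$ and $H_{n+1}(W_0)=K$. Passing to $W_1$ attaches $(n+2)$-cells along the $e_i$, and some top cells. Therefore $H\cong H_n(W_1)$ and $H_{n+1}(W_1)=K/R$.

Choose a handlebody $V\subset W_0$ carrying a basis of $K/R$. It has the same invariants as $W$. The spin structure of $W_0$ extends over $W_1$, so Lemma~\ref{lem:split} gives $f=\partial V=\partial x(W)$.
\end{proof}

\subsection{The collar twist}
The exceptional fibers enter through the following lemma.

\begin{lem}\label{lem:twist}
Let $W$ be a $B$-nullbordism of $T_\tau$. If $M$ is not exceptional, then $\partial x(W)=0$. If $M$ is exceptional, then $x(W)\in L_n^+\setminus L_n$. For exceptional $M$ such a $W$ exists, and $\partial x=\tau$ in $\Gamma$ for all $x\in L_n^+\setminus L_n$.
\end{lem}

\begin{proof}
Put $x=x(W)$, so that $\tau=\partial x$ by Proposition~\ref{prop:fill}. Let $n\equiv1\Mod4$. The existence of $W$ means $\eta\cdot[M]=0$, so $M$ is exceptional exactly if $\alpha(M)\ne0$. The first two claims thus follow from Lemma~\ref{lem:index}\,(ii).

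Let $n\equiv3\Mod4$. By Lemma~\ref{lem:index}\,(i) and Theorem~\ref{thm:Wall}\,(ii), the first component of $\partial x$ vanishes. This settles the case $n\ne11$. For $n=11$ it suffices to show that $[\partial x]=\eta\cdot[M]$ in $\coker(J)_{23}$ for every stable framing of $M$. Such framings exist, as $\pi_{11}\BO=\pi_{22}\BO=0$. The manifold
\[M\times S^1\cong T_\tau\cong T_{\partial x}=(M\times S^1)\sharp\partial x\]
has two stable framings that agree on a fiber and induce the canonical spin structure. The first uses $S^1_\eta$ and represents $\eta\cdot[M]$. The second uses the bounding circle and any framing of $\partial x$, and represents $[\partial x]$. They differ by a map from the suspension of $M$ to $\SO$. As $\pi_{12}\SO=0$, this map factors through the top cell, so the two classes differ by an element of $\im(J)$.

Now let $M$ be exceptional. For $n\equiv1\Mod4$, the nullbordism exists by definition. For $n=11$, the group $\pi_{22}^s$ is generated by $\nu\bar\sigma$ and $\eta^2\bar\kappa$ \cite[Appendix A3]{Ravenel}, so $\eta\cdot[M]=\eta^3\bar\kappa$. This vanishes in $\Omega^B_{23}$ by Theorem~\ref{thm:Wall}\,(iii). Finally, $L_n$ has index two in $L_n^+$, so $\partial$ is constant on $L_n^+\setminus L_n$, with value $\partial x(W)=\tau$.
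\end{proof}

\section{Realizing bordism classes}\label{sec:realize}
In this section we reduce the construction of bundles for odd $n$ to a question on local systems, and prove Theorem~\ref{thm:A}.

\subsection{Lifting local systems}
Let $n$ be odd, and let $G\subset\Sp(H)$ be the image of $\Gamma$. We write $\Sp^q_{2g}(\Z)\subset\Sp_{2g}(\Z)$ for the stabilizer of the quadratic form $\sum x_iy_i$ modulo $2$. We use two known facts.

First, $G$ has finite index in $\Sp(H)$. Indeed, every automorphism that preserves Wall's normal bundle function $H\to\pi_{n-1}\SO(n)$ is induced by a diffeomorphism of $N$ \cite[Lem.\,10]{Wall63}. The target of this function is finite, and the obstruction to making the diffeomorphism the identity on $\partial N$ is a homomorphism to the finite group $\Theta_{2n}$.

Second, let $M$ be almost parallelizable. Then $\varphi$ maps the kernel of $\Gamma\to G$ onto $H^n(M)\otimes\pi_n\SO$ for $n\ne3,7$, and onto twice this group for $n=3,7$. For $M=W_g\sharp\Sigma$, the group $G$ is $\Sp_{2g}^q(\Z)$ if $n\neq3,7$ and $\Sp_{2g}(\Z)$ if $n=3,7$. See \cite[Thm 2, Prop.\,3]{Kreck79} and \cite[\S\S1--2]{KrannichMCG}.

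A homomorphism $\rho\colon\pi_1S\to G$, with $S$ a closed surface, defines a local system $\cH$ with fiber $H^n(M)$. The cup product makes $\Lambda_\rho=H^1(S;\cH)/\mathrm{torsion}$ a unimodular symmetric lattice. We choose the sign so that it is the intersection form of the total space of any bundle with monodromy $\rho$. Its signature $\sigma(\rho)$ is $\pm4$ times the first Chern number of $\cH\otimes\mathbf R$ \cite{MeyerThesis}.

\begin{prop}\label{prop:lift}
Let $x=(s,c)\in L(M)$, let $S$ have positive genus, and let $\rho\colon\pi_1S\to G$ have signature $s$. If $n\equiv3\Mod4$, assume that $c=\xi^2$ for some $\xi\in\Lambda_\rho$. If $n=3,7$, assume also that $\xi$ is characteristic, and that $\rho$ is trivial or $H^2(S;\cH)=0$. Then $x$ is represented by an $M$-bundle over $S$.
\end{prop}

\begin{proof}
Lift the images of standard generators of $\pi_1S$ to $f_i,f_i'\in\Gamma$, and put $f=\prod[f_i,f_i']$. This defines a bundle $E_0$ over the complement $S_0\subset S$ of an open disc. Its total space is a $B$-nullbordism of $T_f$, and $f$ acts trivially on $H$. The intersection form of $E_0$ is pulled back along the surjection $H^1(S_0,\partial S_0;\cH)\to\Lambda_\rho$, so $\sigma(E_0)=s$.

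Suppose $M$ is almost parallelizable. The values of $\varphi$ on the lifts form a cellular $1$-cochain $\zeta$ on $S$. It represents $\pm\chi(E_0)$ on $S_0$, and its coboundary is $\pm\varphi(f)$. For $n\ne3,7$, changing the lifts makes $\zeta$ any cochain we like. We take it to be zero if $n\equiv1\Mod4$, and a cocycle representing $\xi$ otherwise.

For $n=3,7$, we can change $\zeta$ by twice any cochain, and $\varphi(f)$ is divisible by $2$. By the last assumption we can therefore make $\zeta$ a cocycle. Its class is characteristic, since $\chi$ reduces to $w_{n+1}=v_{n+1}$. A further change by twice a cocycle makes it represent $\xi$.

In all cases, $f$ is now admissible and $x(E_0)=x$. Proposition~\ref{prop:fill} and Lemma~\ref{lem:twist} give $f=\partial x\in\{1,\tau\}$. So $f$ is trivial in $\pi_0\Diff^+(M)$, and $E_0$ extends to a bundle over $S$ with the same invariants.
\end{proof}

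The hypothesis on $\xi$ can usually be met. By the classification of indefinite unimodular lattices, such a lattice of rank at least $4$ represents every even integer. Moreover, the squares of its characteristic vectors are all the integers congruent to its signature modulo $8$.

\subsection{Fibers with $n$ odd}
To produce signatures, we use a theorem of Deligne \cite{Deligne}. It was applied to mapping class groups in \cite{KRW}.

\begin{lem}\label{lem:Deligne}
Let $g\ge2$ and let $G\subset\Sp_{2g}(\Z)$ have finite index. Every multiple of $8$ is the signature of some $\rho\colon\pi_1S\to G$.
\end{lem}

\begin{proof}
Let $\Z\to\widetilde G\to G$ be the extension induced by the universal cover of $\Sp_{2g}(\mathbf R)$. In the exact sequence $H_2(G)\to\Z\to H_1(\widetilde G)$, the first map is the Chern number $\pm\sigma/4$. Deligne's theorem says that every finite index subgroup of $\widetilde G$ contains $2\Z$. The group $H_1(\widetilde G)$ is finitely generated abelian, hence residually finite, so $2\Z$ maps to zero in it. Thus $2\Z$ lies in the image of $H_2(G)$.
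\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(ii)]
Let $E\to S$ be an $M$-bundle. By Meyer's theorem, $4\mid\sigma(E)$. Suppose $E$ is spin. If $M$ is almost parallelizable, then $E$ has a $\BO\langle n\rangle$-structure and is bordant to an $n$-connected manifold, so $[E]\in L_n$. Otherwise $[E]\in L_n$ by the last claim of Lemma~\ref{lem:index}.

Suppose $E$ is not spin. The part of $E$ over $S_0$ has a spin structure, which does not extend over the remaining $M\times D^2$. So this part is a $B$-nullbordism of $M\times S^1_\eta$, and $[E]\in L(M)$ by Lemma~\ref{lem:twist}.

If $g=0$, then $H^{n+1}(E)=0$, so $[E]=0$. If $g=1$, then $\sigma(E)=0$ because $H^2(\SL_2(\Z);\Q)=0$. This proves the upper bound.

Conversely, let $x=(s,c)\in L(M)$ and $g\ge1$. If $s=0$, apply Proposition~\ref{prop:lift} to the trivial local system on the torus, whose lattice is hyperbolic of rank $4g$. If $s\ne0$ and $g\ge2$, choose $\rho$ of signature $s$. For $n\ne3,7$ it is provided by Lemma~\ref{lem:Deligne}. For $n=3,7$, where $G=\Sp(H)$, it is provided by Theorem~\ref{thm:lattices} below, with $H^2(S;\cH)=0$. Adding a handle with trivial monodromy to $S$ makes $\Lambda_\rho$ indefinite, so Proposition~\ref{prop:lift} applies.
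\end{proof}

\subsection{Fibers with $n$ even}
The treatment of the Kervaire invariant in the next proof follows Su and Wang \cite[\S3]{SuWang}.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(i)]
By Lemma~\ref{lem:SW}, we may assume that $n=4$ and that the form is odd. The spin class $\frac12p_1\colon H\to\Z$ reduces to the Wu class, so its image is $d\Z$ with $d$ odd. We construct a bundle over $S^2$ with $w_4w_6\ne0$, which generates $\Bord_{10}\cong\Z/2$.

There is a closed spin $10$-manifold $X$ with $w_4w_6\ne0$ \cite{Milnor}. The Kervaire invariant extends to a homomorphism $\Psi\colon\Omega_{10}^{\mathrm{Spin}}\to\Z/2$ with $\Psi(\eta^2\cdot[\mathbf HP^2])=1$. On a $3$-connected manifold, $\Psi$ is the Arf invariant of the normal bundles of embedded $5$-spheres (see \cite{Brown} and \cite[\S3]{SuWang}). Since $\eta^2\cdot[\mathbf HP^2]$ bounds as an oriented manifold, we may assume $\Psi(X)=0$.

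Let $B_d$ be the homotopy fiber of $\frac12p_1\colon\mathrm{BSpin}\to K(\Z/d,4)$. The map $B_d\to\mathrm{BSpin}$ is a $2$-local equivalence and $\Omega_{10}^{\mathrm{Spin}}$ is a $2$-group, so $[X]$ lifts to $B_d$-bordism. After surgery, $X$ is $3$-connected and $H_4(X)\cong\Z$ has a generator $z_X$ on which $\frac12p_1$ takes the value $d$. Let $V\subset X$ be a handlebody carrying a basis of $H_5(X)$. It is parallelizable with Arf invariant zero, so $\partial V$ is the standard sphere.

Choose $z\in H$ with $\frac12p_1(z)=d$. The class $z-z_X$ in $(M\times D^2)\sharp X$ is represented by an embedded $4$-sphere with trivial normal bundle, disjoint from $V$. Surgery on it gives a $3$-connected manifold $W$ with $H\cong H_4(W)$. The sphere has a dual $6$-cycle in $X$, so $H_5(W)=H_5(V)$. By Lemma~\ref{lem:split},
\[W\cup(M\times D^2)\cong E\sharp(V\cup D^{10})\]
for an $M$-bundle $E$ over $S^2$. The left side is bordant to $X$, and $V\cup D^{10}$ is $4$-connected. Hence $w_4w_6[E]\ne0$.
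\end{proof}

\section{The genus of the base}\label{sec:genus}
This section proves Theorem~\ref{thm:C}. The main step is the following result, whose proof does not use Theorem~\ref{thm:A}.

\begin{thm}\label{thm:lattices}
Let $g,h\ge2$, and let $s$ be a multiple of $4$ with $|s|\le4g(h-1)$. On the surface $S$ of genus $h$, there is $\rho\colon\pi_1S\to\Sp_{2g}(\Z)$ with $\sigma(\rho)=s$ and $H^2(S;\cH)=0$. If $8\mid s$, it can be chosen with image in $\Sp_{2g}^q(\Z)$.

If $s=4g(h-1)$, one can arrange in addition that every nonnegative integer congruent to $s$ modulo $8$ is the square of a characteristic vector of $\Lambda_\rho$ and, if $8\mid s$, that $\Lambda_\rho$ represents every nonnegative even integer.
\end{thm}

We work with the intersection form on $H_1(S;\cH)$, which also makes sense if $S$ has boundary. Its signature is additive under gluing along circles \cite{MeyerThesis}. If the monodromy lies in $\Sp^q_{2g}(\Z)$, then $\Lambda_\rho$ is even, so $8\mid\sigma(\rho)$. Indeed, for $M=W_g$ and $n=5$, the manifold $E_0$ in the proof of Proposition~\ref{prop:lift} is spin, so it has $v_6=0$.

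\subsection{Two rings of integers}
For $r=2,3$, let $\cO=\Z[u]$, where
\[u^2-u-1=0\quad(r=2),\qquad u^3+u^2-2u-1=0\quad(r=3).\]
These are the rings of integers of $\Q(\sqrt5)$ and $\Q(\cos(2\pi/7))$. Both are totally real principal ideal domains in which $u$ and $u\pm1$ are units. For $r=3$, the real values of $u$ are approximately $1.247$, $-0.445$, and $-1.802$. The inverse different has a totally positive generator $\theta$, namely $(2+u)^{-1}$ and $(2-u)^{-2}$ respectively.

The form $\Tr(\theta\det(x,y))$ on $\cO^2$ is unimodular, so $\SL_2(\cO)\subset\Sp_{2r}(\Z)$. Let $\Delta\subset\SL_2(\cO)$ be the group of matrices that are diagonal or antidiagonal modulo $2$. It preserves $\Tr(\theta x_1x_2)$ modulo $2$, so $\Delta\subset\Sp_{2r}^q(\Z)$. The signature of a local system with monodromy in $\SL_2(\cO)$ is a sum of contributions from the real places $v$.

Write $D_w=\mathrm{diag}(w,w^{-1})$, and $E_{12}(b)$, $E_{21}(c)$ for the elementary matrices. For $b,c\in\cO$ and a unit $w\ne\pm1$, put
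\[X=E_{12}(b)D_w,\quad X'=E_{21}(c)D_w,\quad Y=E_{21}\Big(\frac c{1-w^{-2}}\Big)E_{12}\Big(\frac{-b}{1-w^2}\Big).\]
Then $X'=YXY^{-1}$, so
\[[X,Y]=XX'^{-1}=E_{12}(b)E_{21}(-c)=:C(b,c).\]
Let $T_w(b,c)$ be the local system on the one-holed torus with monodromies $X$ and $Y$. The system $T_u(b,c)$ has monodromy in $\SL_2(\cO)$, and in $\Delta$ if $b$ and $c$ are even.

\begin{lem}\label{lem:torus}
With a suitable orientation convention, $T_w(b,c)$ has signature $\sgn_vb+\sgn_vc$ at the place $v$. For $w=u$, its intersection form is $\Tr(\theta(bz_1^2+cz_2^2))$ on $\cO^2$.
\end{lem}

\begin{proof}
Cutting along the curve with monodromy $X$ leaves a pair of pants. This does not change the homology, because $1-X$ is invertible over the fraction field, and over $\cO$ if $w=u$. By \cite{Meyer}, the form of the pair of pants is $\det(x+y,z)$ on the pairs $(x,y)$ with $(X^{-1}-1)x=(1-X'^{-1})y=:z$. We compute
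\[x+y=\big((1-X)^{-1}-(1-X')^{-1}\big)z=-(1-w)^{-2}(bz_2,\,-cw^2z_1).\]
So the form is $-(1-w)^{-2}(bz_2^2+cw^2z_1^2)$. Now rescale the coordinates and reverse the orientation.
\end{proof}

\subsection{Closed surfaces of genus two and three}
Put $t=u+u^{-1}$ and $p=u^2+u^{-2}=t^2-2$. Every matrix $A\in\SL_2(\cO)$ of trace $t$ is conjugate to $D_u$ in $\SL_2(\cO)$. Indeed, the idempotent $(A-u^{-1})/(u-u^{-1})$ is integral, so $\cO^2$ is the sum of two free eigenlines. If $A\equiv D_u\Mod2$, then the conjugating matrix commutes with $D_u$ modulo $2$, so it lies in $\Delta$.

\begin{lem}\label{lem:two}
Suppose $bc=t^2-\varepsilon p$, where $\varepsilon$ is a unit and $b$ is totally positive. Then $T_u(b,c)$ extends over the closed surface of genus $2$, with monodromy in $\SL_2(\cO)$ and signature $4\cdot\#\{v:\varepsilon_v<0\}$. If $b$ and $c$ are even, the monodromy can be taken in $\Delta$.
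\end{lem}

\begin{proof}
Let $C=C(b,c)$ and $R=C+u^2$. Then $R$ commutes with $C$, and $\det R=u^2(t^2-bc)=u^2\varepsilon p$. The primitive vector $e=(b,1-u^2)$ satisfies
\[Xe=u^{-1}e,\qquad X'e-ue=\big(0,\,u(bc+t^2-4)\big)=\big(0,\,u(2-\varepsilon)p\big).\]
Hence $Ce\equiv u^{-2}e$ and $Re\equiv0$ modulo $p$. Comparing indices, we find $R^{-1}\cO^2=\cO^2+\cO\,e/p$. This lattice is invariant under $X$ and $X'$, so $RXR^{-1}$ and $RX'R^{-1}$ lie in $\SL_2(\cO)$. Both have trace $t$, so they are conjugate by some $Y'\in\SL_2(\cO)$, and
\[[RXR^{-1},Y']=RCR^{-1}=C=[X,Y].\]
This relation defines the extension. If $b$ and $c$ are even, then $R$ is the invertible scalar $1+u^2$ modulo $2$. Both conjugates are then congruent to $D_u$, so we can take $Y'\in\Delta$.

The second one-holed torus is glued in with the opposite orientation. Its pair of pants is that of the first conjugated by $R$, which scales the symplectic form by $\det R$. The signature at $v$ is therefore $(\sgn_vb+\sgn_vc)(1-\sgn_v\varepsilon)$. If $\varepsilon_v<0$, then $b$ and $c$ are positive at $v$, and this equals $4$. Otherwise it is $0$.
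\end{proof}

For $r=2$ we have $t^2=5$ and $p=3$. For $r=3$ we have $t^2=7-u-u^2$ and $p=5-u-u^2$. Also $3-2u^2$ has norm $1$, is negative at two places, and satisfies $(3-2u^2)p=t^2-8(u^2-1)$. Lemma~\ref{lem:two} thus yields the following examples of genus $2$.
\[\begin{array}{c|c|c|c|c}
r&\varepsilon&(b,c)&\text{signature}&\text{monodromy}\\\hline
2,3&-u&(1,\ t^2+up)&4&\SL_2(\cO)\\
2&-1&(2,\ 4)&8&\Delta\\
3&3-2u^2&(2,\ 4u^2-4)&8&\Delta\\
3&-1&(2-u,\ 6+2u)&12&\SL_2(\cO)
\end{array}\]
The lattice of the second example is even of rank and signature $8$, so it is $E_8$.

\begin{lem}\label{lem:twelve}
The lattice $\Lambda$ of the last example has characteristic vectors of square $4+8j$ for all $j\ge0$.
\end{lem}

\begin{proof}
It is positive definite and unimodular of rank $12$, so it is $\Z^{12}$, $E_8\oplus\Z^4$, or $D_{12}^+$ \cite{Kneser}. In the second case use the vectors $(2y,1,1,1,1)$ with $y\in E_8$. In the third, use $2y$ for $y\in\Z^{12}$ with odd coordinate sum.

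It remains to exclude $\Z^{12}$. The form of $\Lambda$ is $\Tr(\theta\lambda)$ for a totally positive $\cO$-valued form $\lambda$, which represents $2-u$ by Lemma~\ref{lem:torus}. Suppose $\Tr(\theta\lambda(y,y))=1$. As $\theta$ has norm $1/49$, the inequality of arithmetic and geometric means bounds the norm of $\lambda(y,y)$ by $49/27$. So $\lambda(y,y)$ is a unit, and $\cO y$ splits off orthogonally. If $\Lambda\cong\Z^{12}$, repeating this diagonalizes $\lambda$ with totally positive units as entries. Then $2-u$ is a sum of totally positive integers whose norms are squares. But $2-u$ has norm $7$, which is not a square, and a sum of two or more totally positive elements of $\cO$ has norm at least $8$.
\end{proof}

\begin{lem}\label{lem:three}
For $r=3$, there is a local system on the closed surface of genus $3$ with monodromy in $\Delta$ and signature $24$. It contains $T_u(2,6)$, and its lattice contains six orthogonal vectors of square $2$.
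\end{lem}

\begin{proof}
Put $F=\mat2{-1}5{-2}\in\Delta$ and $Z=\mat3{-1}5{-1}$, so that $\det Z=2$. The matrices
\[C_1=C(2,6)=\mat{-11}2{-6}1,\quad C_2=FC_1F^{-1},\quad C_3=ZC(8,8)Z^{-1}=\mat{33}{-56}{56}{-95}\]
satisfy $C_1C_2C_3=1$. To the corresponding pair of pants we attach three one-holed tori: $T_u(2,6)$, its conjugate by $F$, and the conjugate by $Z$ of $T_w(8,8)$, where $w=1+2u$. This $w$ has norm $-1$, so it is a unit.

We check that the third torus has monodromy in $\Delta$. Since $1-w^2=-4u(1+u)$, its matrices $X$ and $Y$ have the form $1+2A$. Modulo $2$, the matrix $A$ has two equal diagonal entries and two equal off-diagonal entries, so the sum of its entries is even. All entries of $Z$ and of its adjugate are odd. Therefore
\[Z(1+2A)Z^{-1}=1+ZA\operatorname{adj}(Z)\equiv1\Mod2.\]

By Lemma~\ref{lem:torus}, each torus contributes $6$ to the signature. The pair of pants has monodromy in $\SL_2(\Z)$ without invariant vectors, so it contributes $3s_0$ with $|s_0|\le2$. As $18+3s_0$ is divisible by $8$, we get $s_0=2$. Finally, $\Tr(\theta z^2)$ is positive definite and unimodular of rank $3$, hence standard. So each of the first two tori contains three orthogonal vectors of square $2$, again by Lemma~\ref{lem:torus}.
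\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
By reversing the orientation, we may assume $s\ge0$. Each example above contains a nonseparating curve with monodromy conjugate to $D_u$. The same holds for the example of genus $2$ and signature $0$ that sends one generator to $D_u$ and the others to $1$. Given examples of genera $h_j$ over the same ring, cut them along these curves and reglue them cyclically. This gives a surface of genus $1+\sum(h_j-1)$, with monodromy in $\Delta$ if all pieces have it. Since $1-D_u$ is invertible, the new lattice is the orthogonal sum of the old ones, and $H^2(S;\cH)=0$.

Write $g$ as a sum of $2$'s and at most one $3$. We construct a local system for each summand $r$ and take their direct sum. The examples of genus $2$ have signatures $0,4,\dots,4r$, so they give every multiple of $4$ from $0$ to $4r(h-1)$. This proves the first claim.

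Let $8\mid s$. For $r=2$, the examples in $\Delta$ give all signatures $8i$ with $0\le i\le h-1$. For $r=3$, let $0\le i\le\frac32(h-1)$, and write $i=3a+a'$ with $a'\in\{0,1,2\}$. Then $2a+a'\le h-1$. Use $a$ copies of Lemma~\ref{lem:three}, $a'$ copies of the example of signature $8$, and examples of signature $0$ for the rest. This proves the second claim.

Let $s=4g(h-1)$. If $8\mid s$, the lattice just constructed is an orthogonal sum of copies of $E_8$ and of the lattice of Lemma~\ref{lem:three}. So it is even and contains four orthogonal vectors of square $2$. By Lagrange's theorem it represents all nonnegative even integers, and doubling vectors gives the required characteristic ones. If $8\nmid s$, then $g$ is odd and $h$ is even. For $r=3$ we then use $(h-2)/2$ copies of Lemma~\ref{lem:three} and one example of signature $12$, and for $r=2$ only examples of signature $8$. The lattice is the sum of an even lattice and that of Lemma~\ref{lem:twelve}.
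\end{proof}

\subsection{Bundles over a given surface}
We conclude by combining Theorem~\ref{thm:lattices} with Proposition~\ref{prop:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $E$ be a bundle over the surface $S$ of genus $h$, with monodromy $\rho$. If $\cH\otimes\mathbf R$ has no invariant vectors, then $\Lambda_\rho$ has rank $4g(h-1)$. If it has an invariant vector $y$, then $y^\perp/y$ is a symplectic local system of rank $2g-2$ with the same Chern number, hence the same signature. By induction on $g$, this gives $|\sigma(E)|\le4g(h-1)$, and shows that $\Lambda_\rho$ is definite if equality holds and $h\ge2$. Since $\chi^2(E)$ is zero or the square of a class in $\Lambda_\rho\otimes\Q$, the conditions are necessary.

Conversely, let $x=(s,c)\in I(W_g\sharp\Sigma)$ satisfy them. Then $x\in L(W_g\sharp\Sigma)$ by Theorem~\ref{thm:A}. If $s=0$, apply Proposition~\ref{prop:lift} to the trivial local system. Otherwise $h\ge2$, and $g\ge2$ by Theorem~\ref{thm:A}. After reversing the orientation of the base, we may assume $s>0$. Take $\rho$ from Theorem~\ref{thm:lattices}. Its image lies in $G$, since $8\mid s$ for $n\ne3,7$. If $s<4g(h-1)$, then $\Lambda_\rho$ is indefinite, so it contains the vector $\xi$ required in Proposition~\ref{prop:lift}. If $s=4g(h-1)$, then $c\ge0$, and $\xi$ exists by the last part of Theorem~\ref{thm:lattices}.
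\end{proof}

\end{document}
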